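\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Byk}{\mathrm{Byk}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\title[Bykovski\u\i\ presentations for classical groups]{Bykovski\u\i\ presentations for the Steinberg modules of the classical groups}
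\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present the Steinberg modules of the split orthogonal groups over $\Z$ by integral apartments and three-term relations. Together with theorems of Bykovski\u\i\ and Br\"uck--Patzt--Sroka, this gives such a presentation for every classical Chevalley group over $\Z$. We do the same for the symplectic groups over the Gaussian and Eisenstein integers. As an application, we show that the first homology of these groups with integral Steinberg coefficients vanishes in rank at least five.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dualizing modules}
This paper is about the relations between modular symbols for orthogonal and symplectic groups. Let $\OO$ be the ring of integers of a number field $K$, let $G$ be a simply connected Chevalley group scheme, and let $\nu$ be the virtual cohomological dimension of $G(\OO)$. The \emph{Steinberg module} $\St$ is the top reduced homology of the Tits building of $G(K)$. For every subgroup $\Gamma$ of finite index in $G(\OO)$, Borel--Serre duality \cite{BS} gives
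\begin{equation}\label{duality}
H^{\nu-i}(\Gamma;\Q)\cong H_i(\Gamma;\St\otimes\Q).
\end{equation}
To compute with this isomorphism, one wants generators and relations for $\St$ that fall into finitely many $G(\OO)$-orbits.

Generators are known. If $\OO$ is Euclidean, then $\St$ is spanned by the \emph{integral apartment classes}, which are the $G(\OO)$-translates of the class $[\Sigma]$ of the standard apartment. This is due to Ash--Rudolph \cite{AR} for $\SL_n$, Gunnells \cite{Gu} for $\Sp_{2n}$, T\'oth \cite{To} for the classical types and $E_6,E_7$, and Gentili \cite{Ge} for the remaining types. T\'oth also found the relations between \emph{all} apartment classes \cite[Theorem 2]{To}. Apart from changes of orientation, they are the $G(K)$-translates of
\[
[\Sigma]=x_\beta(u)[\Sigma]+x_{-\beta}(u^{-1})[\Sigma]\qquad(\beta\text{ a root},\ u\in K^\times).
\]
We say that \emph{the Bykovski\u\i\ presentation holds for $G$ over $\OO$} if the integral apartment classes are subject only to changes of orientation and to the $G(\OO)$-translates of these relations with $u\in\OO^\times$.

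\begin{question}\label{mainQ}
For which Chevalley groups does the Bykovski\u\i\ presentation hold over $\Z$, or over other Euclidean number rings?
\end{question}

Bykovski\u\i\ \cite{By} proved it for $\SL_n$ over $\Z$, and Church--Putman \cite{CP} gave a topological proof. Kupers--Miller--Patzt--Wilson \cite{KMPW} proved it for $\SL_n$ over the Gaussian integers $\Z[i]$ and the Eisenstein integers $\Z[\rho]$, where $\rho=e^{2\pi i/6}$. Br\"uck--Patzt--Sroka \cite[Theorem B]{BPS} proved it for $\Sp_{2n}$ over $\Z$, answering a question of Putman. To our knowledge, this is the only number ring case known outside type $A$. We settle Question~\ref{mainQ} over $\Z$ for all classical types. The exceptional types remain open.

We state the result in linear algebraic terms. Let $V$ be one of the following modules.
\begin{itemize}
\item Type $B_n$: $\OO=\Z$ and $V=\Z^{2n+1}$, with the quadratic form $Q=\sum x_iy_i+z^2$.
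\item Type $C_n$: $V=\OO^{2n}$, with the standard symplectic form $\langle-,-\rangle$.
\item Type $D_n$: $\OO=\Z$ and $V=\Z^{2n}$, with the quadratic form $Q=\sum x_iy_i$.
\end{itemize}
In types $B$ and $D$, put $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. A \emph{frame} is the image of the standard ordered basis under an isometry of $V$. It consists of mutually orthogonal \emph{pairs} $(v_i,w_i)$ of isotropic vectors with $\langle v_i,w_i\rangle=1$. In type $B$ there is one more vector $e$, orthogonal to all pairs, with $Q(e)=1$.

Let $\Byk(V)$ be the abelian group with a generator $[F]=[v_1,w_1\mid\cdots\mid v_n,w_n;e]$ for each frame $F$, and with the following relations. Entries that are not displayed are the same in all terms.
\begin{enumerate}
\item[(1)] Replacing $(v_i,w_i)$ by $(uv_i,u^{-1}w_i)$ with $u\in\OO^\times$, or $e$ by $-e$, does not change $[F]$. Exchanging two pairs negates $[F]$. So does replacing $(v_i,w_i)$ by $(w_i,v_i)$ in types $B$ and $D$, or by $(w_i,-v_i)$ in type $C$.
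\item[(2)] $[v_1,w_1\mid v_2,w_2]=[v_1,w_1-w_2\mid v_1+v_2,w_2]+[v_1+v_2,w_1\mid v_2,w_2-w_1]$.
\item[(3B)] In type $B$: $[v_1,w_1;e]=[v_1,-p;e+2v_1]+[p,w_1;e-2w_1]$, where $p=v_1-w_1+e$.
\item[(3C)] In type $C$: $[v_1,w_1]=[v_1,w_1+uv_1]+[v_1+u^{-1}w_1,w_1]$ for $u\in\OO^\times$.
\end{enumerate}
These are T\'oth's relations with unit parameters: (2) belongs to the roots $\pm\varepsilon_i\pm\varepsilon_j$, (3B) to the roots $\pm\varepsilon_i$, and (3C) to the roots $\pm2\varepsilon_i$.

Let $\St(V)$ be the group of reduced $(n-1)$-cycles in the order complex of the poset of nonzero totally isotropic subspaces of $V\otimes K$. This complex is the Tits building, or a subdivision of it in type $D$. Choosing one vector from each pair of a frame, in some order, determines a complete isotropic flag. The signed sum of these $2^nn!$ flags is the apartment class of the frame, and we obtain an equivariant map
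\[
\alpha\colon\Byk(V)\longrightarrow\St(V).
\]

\begin{atheorem}\label{ThmA}
The map $\alpha$ is an isomorphism in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $\OO=\Z$, and $V$ has type $B_n$ with $n\ge1$ or type $D_n$ with $n\ge3$;
\item $\OO$ is $\Z$, $\Z[i]$ or $\Z[\rho]$, and $V$ has type $C_n$ with $n\ge1$.
\end{enumerate}
\end{atheorem}

The case $\OO=\Z$ of (ii) is the theorem of Br\"uck--Patzt--Sroka, which we do not use. By \eqref{duality}, Theorem~\ref{ThmA} gives an explicit finite presentation of $H^\nu(\Gamma;\Q)$ for every subgroup $\Gamma$ of finite index in the corresponding group $G(\OO)$. In (ii), it is not enough for $\OO$ to be Euclidean; see Proposition~\ref{failure}.

\subsection{Homology}
Since Theorem~\ref{ThmA} is an integral statement, it also controls torsion. Miller--Nagpal--Patzt \cite[Theorem 1.10]{MNP} showed that $H_1(\SL_n(\Z);\St)=0$ for $n\ge6$. We obtain the following analogue.

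\begin{atheorem}\label{ThmB}
Let $V$ be as in Theorem~\ref{ThmA} with $n\ge5$, and let $\Gamma(V)$ be its isometry group. Then $H_1(\Gamma(V);\St(V))=0$.
\end{atheorem}

Br\"uck--Santos Rego--Sroka \cite[Question 1.2]{BSS} asked whether $H^{\nu-i}(G(\OO);\Q)$ vanishes for Euclidean $\OO$ and all $i$ below the rank of $G$. Deng \cite{De} has announced a proof for $\SL_n(\Z)$, while Br\"uck--Miller--Piterman \cite{BMP} found counterexamples over other Euclidean rings. For the groups in Theorem~\ref{ThmA}, the case $i=1$ follows from the presentation; see Corollary~\ref{rational}.

\begin{remark}
Our method comes from \cite{CP} and \cite{KMPW}. One divides by the vector with the largest value of a fixed coordinate, and the difficulty is that remainders do not respect linear relations. The idea we take from \cite{KMPW} is to consider all sufficiently small remainders at once, to prove that they form a connected set, and to round the vectors of a relation simultaneously. Two new difficulties arise here. In the orthogonal types, one remainder cannot be chosen, because it is a quadratic function of the others. In type $B$, the anisotropic vector $e$ must also be bounded, although it is not a vertex of the building. We work directly in $\Byk(V)$, so no auxiliary simplicial complexes are needed.
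\end{remark}

\section{Elementary properties of small remainders}

This section contains all the arithmetic that we need.

\begin{notation}
Until Section~\ref{SecFailure}, $\OO$ is $\Z$, $\Z[i]$ or $\Z[\rho]$. A \emph{number} is an element of $\R$ if $\OO=\Z$, and of $\C$ otherwise. A \emph{coset} is a coset of $\OO$. A number $z$ is \emph{small} if $|z|<1$, and \emph{short} if $|z|\le1/\sqrt2$. The three rings have covering radii $1/2$, $1/\sqrt2$ and $1/\sqrt3$, so every coset contains a short number.
\end{notation}

The first lemma is clear for $\Z$, and is proved in \cite[Section 2]{KMPW} for the other two rings.

\begin{lemma}[Kupers--Miller--Patzt--Wilson]\label{known}\leavevmode
\begin{enumerate}[\rm (i)]
\item If $a,b\in\OO$ and $|a|=|b|>0$, then $|a+ub|<|a|$ for some unit $u$.
\item Any two small numbers in a coset are joined by a sequence of small numbers in which consecutive terms differ by a unit.
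\end{enumerate}
\end{lemma}

\begin{lemma}\label{lens}
If $z-z'$ is short, then there is an $r\in\OO$ such that $z-r$ and $z'-r$ are both small.
\end{lemma}

\begin{proof}
Write $z=m+\delta$ and $z'=m-\delta$, so that $|\delta|\le1/\sqrt8$. For $\Z$ and $\Z[\rho]$, a point $r$ nearest to $m$ works, because $1/\sqrt3+1/\sqrt8<1$.

For $\Z[i]$, translate and reflect so that both coordinates of $m$ lie in $[0,\frac12]$. If $r=0$ does not work, we may assume $|z|\ge1$. Both coordinates of $z$ lie in $(-\frac12,\frac{\sqrt3}2)$, so both must exceed $\frac12$. Hence $z-1$ and $z-i$ are small. Put $o=(1+i)/2$. Each coordinate of $o$ lies between those of $m$ and $z$, so $|m-o|<|\delta|$ and $|z'-o|<1/\sqrt2$. Therefore
\[
|z'-1|^2+|z'-i|^2=2|z'-o|^2+1<2,
\]
and $r=1$ or $r=i$ works.
\end{proof}

The next lemma sharpens the simultaneous rounding lemmas of \cite[Section 2]{KMPW}.

\begin{lemma}\label{round}
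Three cosets with sum zero have small representatives with sum zero, at least two of which are short.
\end{lemma}

\begin{proof}
Choose representatives $z_1,z_2,z_3$ of least absolute value, and let $s\in\OO$ be their sum. It suffices to find $j$ such that $z_j-s$ is small. If $|s|\le1$, this follows from
\[
\textstyle\sum_j|z_j-s|^2=\sum_j|z_j|^2+|s|^2<3.
\]
This covers $\Z$. Suppose now that $|s|>1$.

For $\Z[i]$, we may assume $s=1+i$. All coordinates of the $z_j$ then lie in $[0,\frac12]$. Choose $j$ such that the sum $t$ of the two coordinates of $z_j$ is at least $\frac23$. Since $|z_j|^2\le t/2$, we get
\[
|z_j-s|^2=|z_j|^2-2t+2\le2-\tfrac32t\le1.
\]
Equality would require $t=\frac23$ with both coordinates in $\{0,\frac12\}$, which is impossible.

For $\Z[\rho]$, we must have $|s|=\sqrt3$ and $z_j=s/3$ for all $j$. Here we choose different representatives. The numbers $s/3$, $\rho^2s/3$ and $\rho^4s/3$ are short, lie in one coset, and have sum zero.
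\end{proof}

For the rest of this section, $\OO=\Z$.

\begin{lemma}\label{round2}
Any four cosets have representatives $a,a',b,b'$ such that $a$, $a'$, $a+a'$, $b$, $b'$ and $b-b'$ are small and $-1<ab+a'b'\le0$.
\end{lemma}

\begin{proof}
Take $b,b'\in[0,1)$. By symmetry, assume $b\ge b'$. Choose $a$ and $a+a'$ in $(-1,0]$, and use $ab+a'b'=a(b-b')+(a+a')b'$.
\end{proof}

\begin{definition}
Fix cosets $X_1,Y_1,\dots,X_m,Y_m$. A \emph{state} is a choice of small $a_i\in X_i$ and $b_i\in Y_i$ for all $i$. A \emph{flip} replaces one nonzero entry of a state by the other small number in its coset.
\end{definition}

If $a_ib_i\ne0$, then a flip of $a_i$ or $b_i$ reverses the sign of $a_ib_i$ and changes it by less than $1$. If $a_ib_i=0$, then this product is zero in every state. It follows that any two values of $a_ib_i$ differ by less than $1$.

\begin{lemma}\label{balance}
Let $J$ be an open interval of length greater than $\frac12$ containing $0$. Then some state has $\sum a_ib_i\in J$.
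\end{lemma}

\begin{proof}
Choose the pairs one at a time, keeping the partial sum in $J$. Take $|b_i|\le\frac12$. If $X_i=\Z$, the sum does not change. Otherwise the two choices of $a_i$ give new sums that enclose the old one and are at most $\frac12$ apart, so one of them lies in $J$.
\end{proof}

The following is our quadratic counterpart of Lemma~\ref{known}(ii).

\begin{lemma}\label{slab}
Let $0\le\kappa\le\frac14$ and $q=\kappa+\sum a_ib_i$. Call a state \emph{admissible} if $|q|<1$. Then some admissible state has $q\ge0$, and any two admissible states are joined by flips through admissible states.
\end{lemma}

\begin{proof}
An admissible state exists by Lemma~\ref{balance}. As long as $q<0$, some product $a_ib_i$ is negative, and flipping $a_i$ preserves admissibility. This process ends with $q\ge0$.

Let $x\ne y$ be admissible. We claim that some pair in which they differ can be changed from its value in $x$ to its value in $y$ without losing admissibility. Each such change moves $q$ by less than $1$. If all of them move $q$ in the same direction, then each gives a value between $q(x)$ and $q(y)$. Otherwise, choose one that does not increase $q$ if $q(x)\ge0$, and one that does not decrease $q$ if $q(x)<0$. This proves the claim.

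We may therefore assume that $x$ and $y$ differ only in the first pair, and in both of its entries. Their first products $P$ and $P'$ have a common sign $\epsilon$. The two states between $x$ and $y$ have first products of sign $-\epsilon$, and the product of these two numbers is $|a_1|(1-|a_1|)\,|b_1|(1-|b_1|)\le\frac1{16}$. So one of them, say $M$, has $|M|\le\frac14$.

Put $\sigma=\kappa+\sum_{i\ge2}a_ib_i$. If $|\sigma+M|<1$, we are done. Otherwise $-\epsilon(\sigma+M)\ge1$. Then $-\epsilon\sigma\ge\frac34$, so $a_jb_j$ has sign $-\epsilon$ for some $j\ge2$. Moreover, $\sigma+P$ and $\sigma+P'$ have sign $-\epsilon$, since $P$ and $P'$ differ from $M$ by less than $1$. Flipping $a_j$ thus keeps both $x$ and $y$ admissible. We conclude by induction on the number of $j\ge2$ for which $a_jb_j$ has sign $-\epsilon$.
\end{proof}

\section{Frames of bounded height}

We now filter $\Byk(V)$ by the size of one coordinate and study the successive quotients. In this section, all $n\ge0$ are allowed in each type. For $n=0$ we have $\Byk(V)=\Z$.

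\subsection{Definitions and first properties}
The \emph{lines} of a frame are the $2n$ lines spanned by the $v_i$ and $w_i$. If $F$ is a frame with first vector $v_1=v$, then its vectors other than $v_1,w_1$ project to a frame $\bar F$ of $v^\perp/\OO v$, a module of the same type with $n-1$ in place of $n$. We call $\bar F$ the \emph{reduction} of $F$, and $F$ a \emph{lift} of $\bar F$.

The maps in the next lemma are versions of the usual maps to the links of vertices in a building.

\begin{lemma}\label{residue}
Let $\ell$ be a line of some frame. There is a homomorphism
\[
\partial_\ell\colon\Byk(V)\longrightarrow\Byk(\ell^\perp/\ell)
\]
with $\partial_\ell[F]=[\bar F]$ if the first vector of $F$ spans $\ell$, and $\partial_\ell[F]=0$ if $\ell$ is not a line of $F$.
\end{lemma}

\begin{proof}
These rules extend uniquely to all frames in a way compatible with (1). Consider a three-term relation. If $\ell$ belongs to an undisplayed pair, the relation is sent to a relation of the same kind. Each displayed line occurs in exactly two terms, and their contributions cancel. This is immediate for (3B) and (3C). For (2), the required identities are
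\begin{align*}
[v_2,w_2]&=[v_1+v_2,w_2] &&\bmod v_1, & [v_2,w_2]&=[v_2,w_2-w_1]&&\bmod w_1,\\
[v_1,w_1]&=[v_1+v_2,w_1] &&\bmod v_2, & [v_1,w_1]&=[v_1,w_1-w_2]&&\bmod w_2,\\
[v_1,w_1-w_2]&=[v_2,w_2-w_1]&&\bmod v_1+v_2, & [v_1+v_2,w_2]&=[v_1+v_2,w_1]&&\bmod w_1-w_2.
\end{align*}
They all hold by (1).
\end{proof}

We call $\partial_\ell$ the \emph{residue} at $\ell$. The coefficient of a flag in an apartment class is the integer obtained by taking $n$ successive residues along the flag. Hence $\alpha$ is well defined, and $\alpha(\xi)=0$ if and only if all $n$-fold residues of $\xi$ vanish.

Assume $n\ge1$. Fix a nonzero isotropic vector $y_0\in V$, and put $f=\langle-,y_0\rangle$. The \emph{height} of a vector $x$ is $|f(x)|$. The possible heights form a well-ordered set. In types $B$ and $D$, expanding $y_0$ in a frame turns $Q(y_0)=0$ into
\begin{equation}\label{quadric}
\textstyle\sum_{i=1}^nf(v_i)f(w_i)+\frac14f(e)^2=0,
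\end{equation}
where the last term is absent in type $D$.

\begin{definition}
A frame is \emph{$h$-bounded} if all its vectors, including $e$, have height at most $h$. Let $\Byk_{\le h}\subseteq\Byk(V)$ be spanned by the $h$-bounded frames, and let $\Byk_{<h}$ be the union of the $\Byk_{\le h'}$ with $h'<h$. A \emph{peak} of an $h$-bounded frame is one of its $2n$ lines whose generators have height $h$. An $h$-bounded frame is \emph{peaked at $v$} if $\OO v$ is its only peak.
\end{definition}

Since frames are bases, $\Byk_{\le0}=0$. Fix a height $h>0$, and write $\equiv$ for congruence modulo $\Byk_{<h}$. The goal of this section is to prove the following two statements.

\begin{proposition}\label{separate}
The group $\Byk_{\le h}/\Byk_{<h}$ is spanned by the $h$-bounded frames with exactly one peak.
\end{proposition}

\begin{proposition}\label{lift}
Let $v$ be a vector of height $h$ that is the first vector of some frame. There is a homomorphism
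\[
s_v\colon\Byk(v^\perp/\OO v)\longrightarrow\Byk_{\le h}/\Byk_{<h}
\]
such that $s_v[\bar F]\equiv[F]$ for every frame $F$ that has first vector $v$ and is peaked at $v$.
\end{proposition}

We begin with frames that have no peak.

\begin{lemma}\label{nopeak}
If $F$ is $h$-bounded and has no peak, then $[F]\equiv0$.
\end{lemma}

\begin{proof}
This is clear unless $V$ has type $B$ and $e$ has height $h$. In that case \eqref{quadric} shows that some $f(v_i)f(w_i)$ is negative. Using (1), arrange that $f(e)=h$ and $-h<f(v_1)<0<f(w_1)<h$. Then $p=v_1-w_1+e$, $e+2v_1$ and $e-2w_1$ all have height less than $h$. Now apply (3B).
\end{proof}

\begin{lemma}\label{move}
If the first two frames in a relation {\rm(2)} or {\rm(3C)} are peaked at $v_1$, then they are congruent.
\end{lemma}

\begin{proof}
Each line of the third frame is a line of one of the first two, and none is $\OO v_1$. The vector $e$, if present, is unchanged. So Lemma~\ref{nopeak} applies to the third frame.
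\end{proof}

The \emph{coordinates} of a frame whose first vector $v$ has height $h$ are
\[
a_i=\frac{f(v_i)}{f(v)},\qquad b_i=\frac{f(w_i)}{f(v)},\qquad c=\frac{f(e)}{2f(v)}.
\]
We set $c=0$ in type $D$. Note that $a_1=1$, so in types $B$ and $D$ equation \eqref{quadric} reads
\begin{equation}\label{partner}
\textstyle b_1=-\big(c^2+\sum_{i\ge2}a_ib_i\big).
\end{equation}

\begin{lemma}\label{param}
The lifts of a given frame of $v^\perp/\OO v$ are parametrized by the coordinates $a_i,b_i$ for $i\ge2$, together with $c$ in type $B$ and $b_1$ in type $C$. Each of these ranges freely over a coset.
\end{lemma}

\begin{proof}
A lift exists, because $v^\perp/\OO v$ is isometric to the orthogonal complement of a pair $(v,w)$. Any other lift has vectors $v_i+k_iv$ and $w_i+l_iv$ for $i\ge2$, and $e+kv$ in type $B$. Its second vector $w_1'$ must be orthogonal to these and satisfy $\langle v,w_1'\rangle=1$. These conditions determine $w_1'$ modulo $v$. They can be solved in $V$, except that in type $B$ one needs $k$ to be even, since $\langle e,e\rangle=2$. In type $C$, the multiple of $v$ in $w_1'$ is arbitrary. In types $B$ and $D$, it is determined by $Q(w_1')=0$, since $Q(w_1'+mv)=Q(w_1')+m$.
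\end{proof}

\subsection{Symplectic groups}
Let $V$ have type $C$.

\begin{lemma}\label{shorten}
Suppose that both vectors of the $i$th pair of $F$ have height at most $t$. By applying {\rm(1)} and {\rm(3C)} to this pair only, one can write $[F]$ as an integer combination of frames in which $v_i$ has height at most $t$ and $w_i$ has height at most $t/\sqrt2$.
\end{lemma}

\begin{proof}
We may take $t$ to be the larger of the two heights, and we induct on $t$. The case $t=0$ is trivial. If both heights equal $t>0$, then Lemma~\ref{known}(i) and (3C) write $[F]$ as a sum of two frames in which only one of them does. So we may assume $|f(w_i)|<|f(v_i)|=t$.

By Lemma~\ref{known}(ii), we can add unit multiples of $v_i$ to $w_i$, one at a time and keeping its height below $t$, until its height is at most $t/\sqrt2$. By (3C), each step changes the class by a frame in which both vectors of the $i$th pair have height less than $t$. The induction hypothesis applies to these frames.
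\end{proof}

\begin{proof}[Proof of Proposition~\ref{separate} in type $C$]
We induct on the number $k$ of pairs of an $h$-bounded frame that contain a peak. By Lemma~\ref{shorten}, we may assume that every $w_i$ has height at most $h/\sqrt2$. If $k\le1$, we are done.

Otherwise, assume that $v_1$ and $v_2$ have height $h$. By Lemma~\ref{known}(i), we can rescale the second pair so that $v_1+v_2$ has height less than $h$. Since $b_2$ is short, Lemma~\ref{lens} gives $w_1'\in w_1+\OO v_1$ such that $w_1'$ and $w_1'-w_2$ have height less than $h$. By Lemma~\ref{known}(ii) and (3C), replacing $w_1$ by $w_1'$ changes the class by frames with smaller $k$. After this replacement, both frames on the right side of (2) are $h$-bounded and have smaller $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lift} in type $C$]
A lift is peaked at $v$ if and only if $b_1$ and all $a_i,b_i$ with $i\ge2$ are small. Call such a lift \emph{flexible} if, for each $i\ge2$, at least one of $a_i,b_i$ is short. By Lemma~\ref{param}, flexible lifts exist.

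\medskip\noindent\textbf{Claim: All flexible lifts of a given frame are congruent.}

By Lemmas~\ref{known}(ii) and~\ref{move}, the congruence class of a peaked lift does not depend on $b_1$. Suppose that $b_i$ is short and that $a_i$ and $a_i+u$ are small, where $u$ is a unit. Rescale the $i$th pair to $(u^{-1}v_i,uw_i)$ and apply (2) to pairs $1$ and $i$. Up to (1), the first two frames of this relation are lifts with coordinates $(b_1,a_i)$ and $(b_1-ub_i,a_i+u)$, all other coordinates being equal. By Lemma~\ref{lens}, we can choose $b_1$ so that both are peaked at $v$. They are then congruent by Lemma~\ref{move}.

By Lemma~\ref{known}(ii), the class is therefore independent of the small number $a_i$ as long as $b_i$ is short. The same holds with $a_i$ and $b_i$ exchanged. So we can move each $(a_i,b_i)$ in two steps to a fixed pair of short representatives. This proves the claim.

\medskip
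Define $s_v(\bar F)$ to be the class of any flexible lift of $\bar F$. This is compatible with (1).

\medskip\noindent\textbf{Claim: $s_v$ respects (3C).}

By Lemma~\ref{round}, we can choose a lift in which $a_2$, $b_2$ and $b_2+ua_2$ are small and two of them are short. Choose the other parameters short. Applying (3C) to the second pair gives a relation between flexible lifts of the three given frames.

\medskip\noindent\textbf{Claim: $[F]\equiv s_v(\bar F)$ for every lift $F$ peaked at $v$.}

Lemma~\ref{shorten}, applied to the pairs $i\ge2$, gives $[F]=\sum m_j[F_j]$ with all $F_j$ flexible. The same applications of (1) and (3C) transform $\bar F$ into $\sum m_j\bar F_j$. Since $s_v$ respects these relations, $s_v(\bar F)=\sum m_js_v(\bar F_j)\equiv[F]$.

\medskip\noindent\textbf{Claim: $s_v$ respects (2).}

By Lemma~\ref{round}, we can choose a lift in which $a_2$, $a_3$, $a_2+a_3$, $b_2$, $b_3$, $b_2-b_3$ and the other parameters are small. Applying (2) to pairs $2$ and $3$ gives a relation between peaked lifts of the three given frames. The previous claim finishes the proof.
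\end{proof}

\subsection{Orthogonal groups}
Let $V$ have type $B$ or $D$. An $h$-bounded frame whose first vector has height $h$ satisfies $0\le c^2\le\frac14$.

\begin{proof}[Proof of Proposition~\ref{separate} in types $B$ and $D$]
By Lemma~\ref{nopeak} and induction, it suffices to write an $h$-bounded frame $F$ with at least two peaks as a combination of $h$-bounded frames with fewer peaks.

\medskip\noindent\textbf{Case: The peaks are exactly the two lines of one pair.}

Take this to be the first pair, so that $b_1=\pm1$. By \eqref{partner}, some $a_jb_j$ with $j\ge2$ has the sign of $-b_1$. Arrange that $a_j<0$. Then $b_j$ has the sign of $b_1$, so $1+a_j$ and $b_1-b_j$ are small. Relation (2) for pairs $1$ and $j$ writes $[F]$ as a sum of two frames with one peak each.

\medskip\noindent\textbf{Case: Two different pairs contain a peak.}

Arrange that $v_1$ has height $h$ and $a_2=-1$. Put
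\[
\textstyle\sigma=c^2+\sum_{j\ge3}a_jb_j=b_2-b_1.
\]
If $|\sigma|<1$, then $v_1+v_2$ and $w_1-w_2$ have height less than $h$, and (2) gives the result.

Suppose that $|\sigma|\ge1$. Some $a_jb_j$ with $j\ge3$ has the sign of $\sigma$. Using (1), arrange that $|a_j|\ge|b_j|$ and $a_j<0$. Relation (2) for pairs $1$ and $j$ gives $[F]=[F']+[F'']$, where
\[
[F']=[v_1,w_1-w_j\mid v_1+v_j,w_j],\qquad [F'']=[v_1+v_j,w_1\mid v_j,w_j-w_1].
\]
The vector $v_1+v_j$ has height less than $h$. In $F'$, the number $\sigma$ is replaced by $\sigma'=\sigma+b_j$, which is either zero or strictly between $0$ and $\sigma$. We have $b_1-b_j=b_2-\sigma'$.
\begin{itemize}
\item If $\sigma'\ne0$, then $b_1-b_j$ lies strictly between $b_1$ and $b_2$, so $w_1-w_j$ has height less than $h$.
\item If $\sigma'=0$, then $w_1-w_j$ has height at most $h$. Moreover $|b_j|=|\sigma|=1$, so both $v_j$ and $w_j$ span peaks of $F$.
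\end{itemize}
In both cases, $F'$ and $F''$ are $h$-bounded, $F''$ has fewer peaks than $F$, and $F'$ has at most as many. The frame $F'$ still has $a_2=-1$, and the integer $4h^2|\sigma|$ has decreased. Repeating the argument with $F'$, we eventually reach $|\sigma|<1$.
\end{proof}

\begin{lemma}\label{fiber}
Let $v$ be as in Proposition~\ref{lift}. Every frame of $v^\perp/\Z v$ has a lift peaked at $v$, and any two such lifts are congruent.
\end{lemma}

\begin{proof}
By Lemma~\ref{param} and \eqref{partner}, a peaked lift is the same as a choice of $c$ with $|c|\le\frac12$ and of a state $(a_i,b_i)_{i\ge2}$ that is admissible for $\kappa=c^2$. Two lifts that differ by a flip are, up to (1), the first two frames of a relation (2). So Lemmas~\ref{slab} and~\ref{move} show that peaked lifts exist, and that those with the same $c$ are congruent.

The value of $c$ is unique unless it is $\pm\frac12$. In that case, use Lemma~\ref{slab} to choose a peaked lift with $c=-\frac12$ and $q=-b_1\in[0,1)$, and apply (3B) to its first pair. We have
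\[
f(p)=q\,f(v),\qquad f(e+2v)=f(v),\qquad f(e-2w_1)=(2q-1)f(v).
\]
Thus the second frame of the relation is a peaked lift with $c=\frac12$, and the third is $h$-bounded with no peak. Lemma~\ref{nopeak} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lift} in types $B$ and $D$]
Define $s_v(\bar F)$ to be the class of any lift peaked at $v$. This is well defined by Lemma~\ref{fiber}, and it is compatible with (1).

\medskip\noindent\textbf{Claim: $s_v$ respects (2).}

Choose $(a,a',b,b')=(a_2,a_3,b_2,b_3)$ as in Lemma~\ref{round2}, and choose $|c|\le\frac12$. Then $t=c^2+a_2b_2+a_3b_3$ is small. Lemma~\ref{balance} with $J=(-1-t,1-t)$ lets us choose the remaining pairs so that $b_1$ is small. Applying (2) to pairs $2$ and $3$ gives a relation between peaked lifts of the three given frames.

\medskip\noindent\textbf{Claim: $s_v$ respects (3B).}

Consider a lift $F$ with first pair $(v,w)$, and write $a=a_2$ and $b=b_2$. Applying (3B) to its second pair, and then (1), gives
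\begin{equation}\label{shortrel}
[F]=-[v,w\mid -p,v_2;e+2v_2]+[v,w\mid -p,-w_2;e-2w_2],\qquad p=v_2-w_2+e.
\end{equation}
We must show that $s_v$ respects the reduction of this relation.

The $c$-coordinates of the three frames are $c$, $c'=c+a$ and $c''=c-b$. By Lemma~\ref{param}, we can choose $F$ so that all three lie in $(-\frac12,\frac12]$. Then $a$ and $b$ are small, $f(p)/f(v)=c'+c''$, and
\[
t:=c^2+ab=cc'+cc''-c'c''\in[-\tfrac34,\tfrac34].
\]
If $c'+c''<1$, use Lemma~\ref{balance} to choose the remaining pairs so that $b_1$ is small. All three frames in \eqref{shortrel} are then peaked at $v$, and we are done.

It remains to treat $c'=c''=\frac12$, where $p$ has height $h$. Here $a=-b\in[0,1)$ and $t=\frac14-a$. By Lemma~\ref{balance}, we can choose the remaining pairs so that $r=\sum_{i\ge3}a_ib_i$ lies in $(a-\frac54,\frac34)$. Then $t+r$ and $\frac14+r$ are both small. In particular, $F$ is peaked at $v$.

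Let $y$ be $v_2$ or $-w_2$. In either case $f(y)/f(v)=a$, and so $f(w-y)/f(v)=-(\frac14+r)$. Also $f(v-p)=0$. Apply (2) to the two frames on the right side of \eqref{shortrel}:
\[
[v,w\mid -p,y]=[v,w-y\mid v-p,y]+[v-p,w\mid -p,y-w].
\]
The first frame on the right is peaked at $v$ and has the same reduction as the frame on the left. The second is peaked at $p$. After exchanging its two displayed pairs, its reduction modulo $p$ does not depend on $y$, up to the sign of the anisotropic vector: indeed, $(e+2v_2)+(e-2w_2)=2p$. By Lemma~\ref{fiber} for the vector $-p$, the two frames peaked at $p$ are congruent. They occur with opposite signs in \eqref{shortrel}, so they cancel. What remains is the required congruence between frames peaked at $v$.
\end{proof}

\section{Presentations of Steinberg modules and vanishing of homology}

We now deduce the results stated in the introduction.

\subsection{The Bykovski\u\i\ presentation}

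\begin{proposition}\label{detect}
Let $n\ge1$. If $\xi\in\Byk(V)$ and $\partial_\ell\xi=0$ for all $\ell$, then $\xi=0$.
\end{proposition}

\begin{proof}
Suppose that $\xi\ne0$, and let $h>0$ be minimal with $\xi\in\Byk_{\le h}$. By Proposition~\ref{separate} and (1), we can write $\xi=\eta+\sum_v\xi_v$. Here $\eta\in\Byk_{<h}$, the vectors $v$ have height $h$ and span distinct lines, and $\xi_v$ is a combination of frames that have first vector $v$ and are peaked at $v$.

For $\ell=\OO v$, the residue $\partial_\ell$ kills every summand except $\xi_v$. Thus $\partial_\ell\xi_v=0$. Proposition~\ref{lift} gives $\xi_v\equiv s_v(\partial_\ell\xi_v)=0$. Hence $\xi\in\Byk_{<h}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Proposition~\ref{detect} and induction on $n$, a nonzero element of $\Byk(V)$ has a nonzero $n$-fold residue. So $\alpha$ is injective. Its image contains all integral apartment classes. For classical Chevalley groups over Euclidean rings, these span the Steinberg module by Gunnells \cite{Gu} and T\'oth \cite{To}. So $\alpha$ is surjective.
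\end{proof}

\subsection{Vanishing of homology}
Let $A(V)$ be the abelian group generated by the frames subject only to (1). Let $R(V)\subseteq A(V)$ be spanned by the three-term relators. Theorem~\ref{ThmA} gives an exact sequence of $\Gamma(V)$-modules
\begin{equation}\label{ses}
0\longrightarrow R(V)\longrightarrow A(V)\longrightarrow\St(V)\longrightarrow0.
\end{equation}
Let $N\subseteq\Gamma(V)$ be the finite group that permutes the lines of the standard frame. It is generated by the operations in (1), which define a sign character on it. Since $\Gamma(V)$ is transitive on frames, $A(V)$ is induced from the corresponding $N$-module $\Z^{\sgn}$.

To prove Theorem~\ref{ThmB}, we show that a stabilization map is both surjective and zero. This strategy is familiar from type $A$; compare \cite{MNP}.

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Write $V=V'\oplus V''$, where $V'$ is spanned by the first three standard pairs, together with $e$ in type $B$. Appending the standard frame of $V''$ maps the sequence \eqref{ses} for $V'$ to the one for $V$. We obtain a map between the associated exact sequences
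\[
H_1(\Gamma;A)\longrightarrow H_1(\Gamma;\St)\longrightarrow H_0(\Gamma;R)\longrightarrow H_0(\Gamma;A).
\]
On the fourth term it is the identity of $\Z/2$. On the third term it is surjective, because every relator is a translate of one that starts with the standard frame.

We claim that it is surjective on the first term. By Shapiro's lemma, this term is $H_1(N;\Z^{\sgn})$. Let $N^+$ be the kernel of the sign character. In the sequence
\[
0\to\Z\to\Z[N/N^+]\to\Z^{\sgn}\to0,
\]
the first map induces multiplication by $2$ on coinvariants. Hence $H_1(N^+;\Z)\to H_1(N;\Z^{\sgn})$ is surjective. The group $N$ is generated by elements that move at most two pairs, and $N\setminus N^+$ contains an element that moves only one. The resulting Schreier generators of $N^+$ move at most three pairs, so each is conjugate in $N$ to an element of $\Gamma(V')$. Conjugation changes the class in $H_1(N;\Z^{\sgn})$ at most by a sign. This proves the claim.

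By the four lemma, $H_1(\Gamma(V');\St(V'))\to H_1(\Gamma(V);\St(V))$ is surjective. This map is the cross product with the class $x\in H_0(\Gamma(V'');\Byk(V''))$ of the standard frame, followed by the map induced by concatenation of frames. Since $V''$ has at least two pairs, it has a relation (2). All three frames of this relation have class $x$, so $x=2x$ and $x=0$. The surjection is therefore zero.
\end{proof}

With rational coefficients, the sign argument of Church--Putman \cite{CP} gives a better range.

\begin{corollary}\label{rational}
For the split spin groups and $n\ge3$,
\[
H^{n^2-1}(\Spin_{2n+1}(\Z);\Q)=0\qquad\text{and}\qquad H^{n^2-n-1}(\Spin_{2n}(\Z);\Q)=0.
\]
For $\OO=\Z[i]$ or $\Z[\rho]$ and $n\ge2$, we have $H^{2n^2-1}(\Sp_{2n}(\OO);\Q)=0$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be one of these groups. The degree in question is $\nu-1$, so by \eqref{duality} we must show that $H_1(\Gamma;\St(V)\otimes\Q)=0$. The $\Gamma$-module $A(V)\otimes\Q$ is a sum of modules induced from finite subgroups, so its first homology vanishes. By \eqref{ses}, it suffices to show that each relator is negated by an element of $\Gamma$.

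The image of $\Gamma$ is normal in $\Gamma(V)$, so we need only consider relators that start with the standard frame. This image contains $\SL_n(\OO)$, acting on the $v_i$ and dually on the $w_i$. The relator (2) is negated by exchanging the first two pairs; in types $B$ and $D$ we also negate the third pair, to obtain an element of $\SL_n(\Z)$. The relator (3B) is negated by $(v_2,w_2,v_3,w_3)\mapsto(v_3,w_3,-v_2,-w_2)$. The relator (3C) is negated by $(v_2,w_2)\mapsto(w_2,-v_2)$.
\end{proof}

\subsection{Rings for which the presentation fails}\label{SecFailure}
In type $C$, the definition of $\Byk(V)$ and Lemma~\ref{residue} make sense over any Euclidean ring.

\begin{proposition}\label{failure}
Let $\OO$ be a Euclidean quadratic number ring that is not additively generated by its units. Then $\alpha$ is not injective in type $C_n$ for any $n\ge1$.
\end{proposition}

\begin{proof}
For $n=1$, the map $\alpha$ is the corresponding map for $\SL_2(\OO)$, which is not injective by \cite[Theorem C]{KMPW}. Let $V'$ be the orthogonal complement of a pair $(v,w)$ in $V$. Prepending this pair defines $j\colon\Byk(V')\to\Byk(V)$, and $\partial_{\OO v}\circ j$ is the identity. Every $n$-fold residue of $j(\xi)$ is zero or, up to sign, an $(n-1)$-fold residue of $\xi$. So $j$ embeds the kernel of $\alpha$ for $V'$ into the kernel for $V$.
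\end{proof}

\section{Open questions}

In the classical types, at most one line of a lift depends nonlinearly on the chosen remainders. In the exceptional types several lines do, and we have no substitute for Lemma~\ref{slab}.

\begin{question}
Does the Bykovski\u\i\ presentation hold over $\Z$ in types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$?
\end{question}

Our treatment of the orthogonal groups uses the ordering of $\R$.

\begin{question}
Does it hold in types $B_n$ and $D_n$ over the Gaussian and Eisenstein integers?
\end{question}

Finally, we have not tried to optimize the range in Theorem~\ref{ThmB}.

\begin{question}
What is $H_1(\Gamma(V);\St(V))$ for $n\le4$?
\end{question}

\end{document}
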